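\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}
\def\mad{\textrm{mad}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\K{\mathbf{K}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\smallskip}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Cliques and Colorings in Squares of Graphs with\\ Maximum Average Degree less than $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the graphs $G$ with maximum degree at most $D$ that are $k$-degenerate or, more generally, have $\mad(G)<2k$. For large $D$, the maximum of $\chi(G^2)$ over these graphs was known to lie between roughly $kD$ and $(2k-1)D$. We show that, for both classes, the maximums of $\omega(G^2)$ and of $\chi(G^2)$ are $(2k-\frac32+o(1))D$, where $o(1)\to0$ as $k\to\infty$. In particular, the greedy coefficient $2k-1$ exceeds the true one by an amount that tends to $\frac12$; Cranston and Yu had suspected that for cliques this gap tends to infinity. We also prove their conjecture that, for every $k\ge2$, the two classes have the same coefficient for $\omega(G^2)$. The lower bound comes from a random fractional design in an affine plane, which lets a plane of order near $2k$ imitate one of order $2k-\frac32$.
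\end{abstract}

\section{Introduction}

Two vertices of a graph $G$ are adjacent in its \emph{square} $G^2$ when their distance in $G$ is 1 or 2. We call $G$ \emph{$k$-degenerate} if every nonempty subgraph has minimum degree at most $k$, and we write $\mad(G)$ for the largest average degree of a subgraph of $G$. Every $k$-degenerate graph has $\mad(G)<2k$. We study how large $\omega(G^2)$ and $\chi(G^2)$ can be in these two classes when the maximum degree is large.

Following Cranston and Yu~\cite{CY}, let $\alpha_k$ be the infimum of those $\alpha$ for which $\omega(G^2)\le\alpha\Delta(G)+O(1)$ holds for all $k$-degenerate graphs $G$.\footnote{The definitions in~\cite{CY} speak of a minimum. We use the infimum, which agrees with the minimum whenever that exists.} Define $\beta_k$ in the same way for graphs with $\mad(G)<2k$. Define $\gamma_k$ as we defined $\beta_k$, but with $\chi$ in place of $\omega$. So $\alpha_k\le\beta_k\le\gamma_k$. Our main result determines all three numbers, up to an additive error that tends to 0.

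\begin{thm}\label{main}
As $k\to\infty$, each of $\alpha_k$, $\beta_k$, and $\gamma_k$ equals $2k-\frac32+o(1)$.
\end{thm}

Theorem~\ref{main} combines the next two results. The upper bound holds for a larger class than we need.

\begin{thm}\label{upper}
There are absolute constants $c,C>0$ with the following property. Fix an integer $k\ge2$ and a real $\mu<2k+2$. If $D$ is sufficiently large, then every graph $G$ with $\mad(G)\le\mu$ and $\Delta(G)\le D$ satisfies
$$\chi(G^2)\le\min\left\{2k-\tfrac32+\tfrac Ck,\ 2k-1-c\right\}D.$$
\end{thm}

\begin{thm}\label{lower}
Fix $\varepsilon>0$. If $k$ is sufficiently large, and $D$ is sufficiently large in terms of $k$, then some $k$-degenerate graph $G$ with $\Delta(G)\le D$ has $\omega(G^2)\ge(2k-\frac32-\varepsilon)D$.
\end{thm}

For cliques, the two classes have exactly the same coefficient for every $k$. This was conjectured in~\cite[Conjecture~1]{CY}.

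\begin{thm}\label{equal}
Fix an integer $k\ge2$ and a real $\mu<2k+2$. Every graph $G$ with $\mad(G)\le\mu$ and $\Delta(G)\le D$ has $\omega(G^2)\le\alpha_kD+O(\sqrt D)$. In particular, $\beta_k=\alpha_k$.
\end{thm}

Several central problems on coloring squares predict that the hardest graph in a class is one whose square contains a large clique. Wegner's conjecture on planar graphs and the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture on strong edge-coloring are both of this kind; see the survey~\cite{survey}, and~\cite{Weg,Wang} for recent progress. Theorem~\ref{main} confirms this prediction for sparse graphs, up to $o(1)$ in the coefficient.

For general $k$, the earlier bounds differed by a factor of about 2. Kim and Park~\cite{KP} constructed graphs with $\mad(G)<2k$ and $\chi(G^2)\ge k\Delta(G)+k$, so $\gamma_k\ge k$. Kierstead, Yang, and Yi~\cite{KYY} bounded the degeneracy of $G^2$ and obtained $\gamma_k\le2k-1$. That approach can go no further, since the square of a $k$-degenerate graph can have degeneracy $(2k-1)\Delta-k^2$~\cite[Example~3]{CY}.

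Much more is known when $k=2$. Hocquard, Kim, and Pierron~\cite{HKP} found 2-degenerate graphs with $\omega(G^2)=\frac52\Delta(G)$. Cranston and Yu~\cite{CY} proved that $\alpha_2=\beta_2=\frac52$, and Kim and Lian~\cite{KL} proved the exact bound $\omega(G^2)\le\frac52\Delta(G)$ for 2-degenerate graphs of large maximum degree.

Cranston and Yu then asked for the values of $\alpha_k$ and $\beta_k$, and for the largest possible $\chi(G^2)$ in each class~\cite[Questions~2--4]{CY}. They singled out the limits of $(2k-1)-\alpha_k$ and of $(2k-1)/\alpha_k$, and they suspected that the first is infinite. By Theorem~\ref{main}, these limits are $\frac12$ and $1$.

\subsection{Overview of Proofs}

In the example of Hocquard, Kim, and Pierron, two vertices of the large clique have a common neighbor of one of two types: a vertex of degree $\Delta$, or a vertex of degree 2. Cranston and Yu showed, for $k=2$, that every large clique arises in essentially this way. The following definition is a weighted version of their ``nice'' graphs, for general $k$.

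\begin{defn}\label{scheme}
A \emph{$k$-scheme} on a finite set $S$ has two parts.
\begin{itemize}
\item It has a family of subsets of $S$, called \emph{hubs}. Each element lies in at least one hub and in at most $k$ hubs.
\item It has a weight $z(K)\ge0$ on each \emph{connector} $K$. A connector is a sequence of at most $k$ elements of $S$, with repetition allowed.
\end{itemize}
Let $K(v)$ be the number of times that $v$ occurs in $K$. The \emph{load} of $v$ is $\sum_Kz(K)K(v)$, and the \emph{coverage} of distinct elements $u,v$ is $\sum_Kz(K)K(u)K(v)$. We require that every pair lying in no common hub has coverage at least 1. The \emph{cost} of the scheme is the maximum of all hub sizes and all loads, and its \emph{ratio} is $|S|$ divided by its cost. Let $\rho_k$ be the supremum of the ratios of $k$-schemes.
\end{defn}

One way of assigning weights will be used several times. Suppose that $A\subseteq S$ is partitioned into at least $k$ groups of equal size, and let $x\ge 0$. To \emph{spread} $x$ over $A$ is to give equal weights to all connectors that consist of $k$ elements from distinct groups, so that each pair from distinct groups receives coverage $x$. This adds $xn/(k-1)$ to the load of each $v\in A$, where $n$ is the number of elements of $A$ outside the group of $v$. Thus spreading wastes nothing.

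\begin{example}\label{plane}
Let $q$ be a prime power with $k\le q\le2k-2$, and let $S$ be the point set of the affine plane of order $q$. Take as hubs the lines in $k$ of the $q+1$ directions. Spread 1 over every other line, with groups of size 1. Each load is $(q+1-k)(q-1)/(k-1)\le q-1$, so the cost is $q$. Hence $\rho_k\ge q$. \hfill$\diamondsuit$
\end{example}

In Section~\ref{sec2} we show that $\alpha_k=\beta_k=\rho_k$. In Section~\ref{sec3} we prove Theorem~\ref{upper}. A clique with about $2kD$ vertices lives on only about $2k^2$ hubs, so many of its pairs share more than one hub. This repetition lowers the degree of some vertex by nearly $\frac12D$. If there is no such clique, then a theorem of Reed applies.

Section~\ref{sec4} contains the main work. To match the upper bound, Example~\ref{plane} would need a plane of order $2k-\frac32$. We instead start from a plane of somewhat smaller order and put hubs in more than $k$ directions. Each element then skips some of the lines through its point. The pairs that are lost in this way must be covered by connectors, and only an $o(1/k)$ fraction of the pairs inside connectors may be wasted. We achieve this with connectors that lie mostly on one line, but also contain a few ``guests'' from off that line.

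\begin{remark}
Our bounds match only as $k\to\infty$. We do not determine $\alpha_k$ or $\gamma_k$ for any fixed $k\ge3$. Nor do we settle the question from~\cite{HKP} of whether $\chi(G^2)\le\frac52\Delta(G)$ for all 2-degenerate graphs of large maximum degree.
\end{remark}

\section{Big Cliques in Squares and Their Schemes}\label{sec2}

In this section we prove Theorem~\ref{equal}. We first show that hubs and connectors account for all of $G^2$, apart from a subgraph of bounded degeneracy.

\begin{lem}\label{structure}
For each integer $k\ge2$ and real $\mu<2k+2$, there is a constant $C_0$ with the following property. If $\mad(G)\le\mu$ and $\Delta(G)\le D$, then there are sets $H_w,K_w\subseteq N(w)$, for $w\in V(G)$, such that
\begin{enumerate}
\item[(a)] each $H_w$ has size at most $D$, and each vertex lies in at most $k$ of these sets;
\item[(b)] each $K_w$ has size at most $k$, and each vertex lies in at most $D$ of these sets;
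\item[(c)] the edges of $G^2$ that lie inside none of these sets form a $C_0$-degenerate graph $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a positive integer $L$ with $2(k+1)(1-\mu/L)>\mu$. Consider a subgraph of $G$ with $n\ge1$ vertices, and call a vertex \emph{big} if its degree in this subgraph exceeds $L$. At most $\mu n/L$ vertices are big. If every other vertex had at least $k+1$ big neighbors, then the subgraph would have at least $(k+1)(1-\mu/L)n>\mu n/2$ edges, which is impossible. So some vertex is not big and has at most $k$ big neighbors.

Starting from $G$, repeatedly delete such a vertex $v$. When we delete $v$, we direct each remaining edge $vw$ from $v$ to $w$. We call this edge \emph{major} if $w$ is currently big, and \emph{minor} otherwise. Each vertex is the tail of at most $L$ edges, and at most $k$ of them are major. Each vertex $w$ is the head of at most $L$ minor edges, since all of them are still present at the first moment when $w$ is not big.

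Let $H_w:=\{v: v\to w\text{ is major}\}$ and $K_w:=\{v: w\to v\text{ is major}\}$. Now (a) and (b) hold. The ends of each edge of $R$ can be named $u$ and $v$ so that $G$ contains one of the following:
\begin{itemize}
\item an edge $u\to v$;
\item a path $u\to w\to v$;
\item a path $u\to w\leftarrow v$ in which $v\to w$ is minor;
\item a path $u\leftarrow w\to v$ in which $w\to u$ is minor.
\end{itemize}
Given $u$, each case allows at most $L^2$ choices of $v$. So $R$ has an orientation with outdegrees at most $4L^2$, and we can take $C_0:=8L^2$.
\end{proof}

Next we turn schemes into graphs. We use Wilson's method of cyclotomic difference families, which rests on the following result.

\begin{thmA}[Wilson~\cite{Wilson}]
Fix positive integers $k$ and $\lambda$. Let $p\equiv1\pmod\lambda$ be a sufficiently large prime, and let $U$ be the subgroup of index $\lambda$ in $\F_p^*$. For every choice of cosets $U_{ij}$ of $U$, where $1\le i<j\le k$, there exist $a_1,\ldots,a_k\in\F_p$ with $a_j-a_i\in U_{ij}$ for all $i<j$.
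\end{thmA}

\begin{lem}\label{rounding}
Fix $k\ge2$ and $m<\rho_k$. For every sufficiently large $D$, some $k$-degenerate graph $G$ with $\Delta(G)\le D$ has $\omega(G^2)\ge mD$.
\end{lem}

\begin{proof}
Take a $k$-scheme on a set $S$, of cost $h$, with $|S|/h>m$. By increasing its weights slightly, we may assume that they are rational; let $\lambda$ be a common denominator. List each connector $K$ exactly $\lambda z(K)$ times. Each element occurs at most $\lambda h$ times in this list. Each pair $u,v$ that shares no hub has at least $\lambda$ \emph{occurrences}, where an occurrence is an entry of the list together with a position holding $u$ and a position holding $v$.

Let $p$ and $U$ be as in Theorem~A. For each pair that shares no hub, fix an order $(u,v)$, and assign the $\lambda$ cosets of $U$ to $\lambda$ distinct occurrences of the pair. By Theorem~A, for each entry $(v_1,\ldots,v_n)$ of the list we can choose $a_1,\ldots,a_n\in\F_p$ with the following property. Whenever a coset is assigned to an occurrence with $v_i=u$ and $v_j=v$, this coset contains $a_j-a_i$.

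Begin with the independent set $S':=S\times\F_p$, and add three types of vertices.
\begin{enumerate}
\item[(1)] For each hub $H$, add a vertex with neighborhood $H\times\F_p$.
\item[(2)] For each entry $(v_1,\ldots,v_n)$ of the list, each $\xi\in U$, and each $\eta\in\F_p$, add a vertex with neighborhood $\{(v_i,\xi a_i+\eta):1\le i\le n\}$.
\item[(3)] For all distinct $u,v\in S$ and each $x\in\F_p$, add a vertex adjacent to $(u,x)$ and $(v,x)$.
\end{enumerate}
Call the resulting graph $G$. Consider distinct $(u,x),(v,x')\in S'$. If $u=v$, or if $u$ and $v$ share a hub, then these vertices have a common neighbor of type (1). Otherwise, they have one of type (3) when $x=x'$. When $x\ne x'$, they have one of type (2), which comes from the occurrence whose coset contains $x'-x$. So $S'$ is a clique in $G^2$.

Deleting the vertices of types (2) and (3), then $S'$, and then the rest shows that $G$ is $k$-degenerate. Each vertex of $S'$ has at most $\lambda h|U|<ph$ neighbors of type (2), so $\Delta(G)\le ph+|S|+k$. Given $D$, choose the largest prime $p\equiv1\pmod\lambda$ for which this bound is at most $D$. By the prime number theorem for arithmetic progressions, $p=(1-o(1))D/h$. Thus $|S'|=p|S|\ge mD$ when $D$ is large.
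\end{proof}

\begin{proof}[Proof of Theorem~\ref{equal}]
Lemma~\ref{rounding} gives $\alpha_k\ge\rho_k$. Let $\mad(G)\le\mu$ and $\Delta(G)\le D$, let $S$ be a clique in $G^2$, and apply Lemma~\ref{structure}. Some vertex has degree at most $C_0$ in $R[S]$, so $|S|\le(2k-1)D+C_0+1$. Form $S'$ from $S$ by deleting the vertices with degree more than $\sqrt D$ in $R[S]$. Since $R[S]$ has at most $C_0|S|$ edges, we delete only $O(\sqrt D)$ vertices.

We build a $k$-scheme on $S'$. Its hubs are the sets $H_w\cap S'$, together with a singleton for each element that lies in none of them. We put weight 1 on a connector for each set $K_w\cap S'$ and for each edge of $R[S']$. The cost is at most $D+\sqrt D$, so $|S|\le\rho_kD+O(\sqrt D)$. Taking $\mu=2k$ gives $\beta_k\le\rho_k$. Hence $\alpha_k=\beta_k=\rho_k$, and the theorem follows.
\end{proof}

\section{Coloring Squares of Graphs with Mad $<2k+2$}\label{sec3}

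In this section we prove Theorem~\ref{upper}. The coloring tool that we need is due to Reed.

\begin{thmB}[Reed~\cite{Reed}]
There is an absolute constant $a\in(0,1)$ such that every graph $\Gamma$ satisfies $\chi(\Gamma)\le\lceil(1-a)(\Delta(\Gamma)+1)+a\,\omega(\Gamma)\rceil$.
\end{thmB}

\begin{defn}
For a real $D\ge1$, a \emph{$(k,D)$-graph} is the union of a graph $J$ with $\Delta(J)\le(k-1)D$ and a family of cliques, again called \emph{hubs}, such that each hub has at most $D$ vertices and each vertex lies in at most $k$ hubs. By adding singletons, we may assume that each vertex lies in some hub. For $0<T\le k-1$, let
$$\varphi(T):=\frac12\Bigl(1-\frac Tk\Bigr)^2\Bigl(1-\frac{T+1}k\Bigr)^2.$$
\end{defn}

Every $(k,D)$-graph has maximum degree at most $(2k-1)D$, and its induced subgraphs are also $(k,D)$-graphs. The next lemma is the source of the term $\frac12$ in our results.

\begin{lem}\label{overlap}
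Fix $0<T\le k-1$. If a $(k,D)$-graph has a clique $Q$ with $|Q|\ge(2k-1-T)D$, then some $v\in Q$ has $d(v)+1\le(2k-1-\varphi(T))D$.
\end{lem}

\begin{proof}
Let $\sigma:=k-T$, so $\sigma\ge1$. For each hub $H$, let $w_H:=|H\cap Q|/D$. Note that $w_H\le1$ and $\sum_Hw_H\le k|Q|/D$. Fix $v\in Q$. All but at most $(k-1)D$ vertices of $Q$ share a hub with $v$, so $\sigma_v:=\sum_{H\ni v}w_H\ge\sigma$. Summing over ordered pairs of distinct hubs, we get
$$\sum_{H\ne H'}|H\cap H'\cap Q|\,w_Hw_{H'}\ge\sum_{v\in Q}(\sigma_v^2-\sigma_v)\ge|Q|\,\sigma(\sigma-1).$$
We also have $\sum_{H\ne H'}w_H^2w_{H'}^2\le(k|Q|/D)^2$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_{H\ne H'}|H\cap H'\cap Q|^2\ge\frac{D^2\sigma^2(\sigma-1)^2}{k^2}.
\end{equation}

For $u,v\in Q$, possibly equal, let $n_{uv}$ be the number of hubs that contain both. The left side of~\eqref{CS} equals $\sum_{u,v\in Q}n_{uv}(n_{uv}-1)$. Let $X_v:=\sum_{u\in Q}\max\{n_{uv}-1,0\}$. Since $n_{uv}\le k$, inequality~\eqref{CS} implies that $\sum_{v\in Q}X_v\ge D^2\sigma^2(\sigma-1)^2/k^3$. Since $|Q|\le2kD$, some $v\in Q$ has $X_v\ge\varphi(T)D$. The union of the hubs containing $v$ has at most $kD-X_v$ vertices, and $v$ is one of them. Adding the neighbors of $v$ in $J$ finishes the proof.
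\end{proof}

Let $\tau_k$ be the maximum of $\min\{aT,\varphi(T)\}$ over all $T\in[0,k-1]$.

\begin{lem}\label{color}
Every $(k,D)$-graph $\Gamma$ has $\chi(\Gamma)\le(2k-1-\tau_k)D+2$. Moreover, $\tau_k\ge\min\{\frac a2,\frac9{512}\}$ and $\tau_k\ge\frac12-\frac{1+1/a}k$ for all $k\ge2$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is vertex-critical, so $\chi(\Gamma)\le d(v)+1$ for every vertex $v$. Fix $T\in(0,k-1]$. If $\omega(\Gamma)\ge(2k-1-T)D$, then Lemma~\ref{overlap} gives $\chi(\Gamma)\le(2k-1-\varphi(T))D$. Otherwise, Theorem~B gives $\chi(\Gamma)\le(2k-1-aT)D+2$. This proves the first statement.

The first bound on $\tau_k$ comes from $T=\frac12$. For the second, let $T=\frac1{2a}$. If $T\le k-1$, then we use that $\varphi(T)\ge\frac12-\frac{2T+1}k$. If $T>k-1$, then the claimed lower bound is negative.
\end{proof}

It remains to handle the graph $R$ from Lemma~\ref{structure}, which may have large maximum degree. We do this with a standard random partition.

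\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemma~\ref{structure}, we can write $G^2=\Gamma\cup R$, where $\Gamma$ is a $(k,D)$-graph and $R$ is $C_0$-degenerate. Here the hubs are the sets $H_w$, and $J$ consists of the pairs inside the sets $K_w$. Order $V(G)$ so that each vertex has at most $C_0$ earlier neighbors in $R$.

Let $n:=\lceil D^{1/3}\rceil$ and $D':=D/n+\sqrt D$. Put each vertex into one of $n$ parts, independently and uniformly at random. Call a vertex \emph{spoiled} if its part contains one of its earlier neighbors in $R$. For each vertex $w$, let $A_w$ be the event that at least one of the following happens:
\begin{enumerate}
\item[(i)] some part contains more than $D'$ vertices of $H_w$;
\item[(ii)] some part contains more than $(k-1)D'$ neighbors of $w$ in $J$;
\item[(iii)] more than $4kC_0D/n$ neighbors of $w$ in $\Gamma$ are spoiled.
\end{enumerate}
When we reveal the parts of the vertices in order, each vertex is spoiled with conditional probability at most $C_0/n$. So the count in (iii) is dominated by a binomial random variable with mean at most $2kC_0D/n$. Chernoff's bound now gives $\Pr(A_w)\le\exp(-\Omega(D^{1/3}))$. The event $A_w$ is determined by the vertices within distance 4 of $w$ in $G$, so it is mutually independent of all but $O(D^8)$ of the other events. By the Lov\'asz Local Lemma, there is a partition for which no $A_w$ holds.

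The unspoiled vertices in a single part span no edge of $R$, so they induce a $(k,D')$-graph in $G^2$. We color the parts from disjoint palettes, using Lemma~\ref{color}. The spoiled vertices induce a $(4kC_0D/n+C_0)$-degenerate subgraph of $G^2$, which we color greedily with new colors. In total we use $(2k-1-\tau_k)D+O(D^{5/6})$ colors. The theorem now follows from the two bounds on $\tau_k$.
\end{proof}

\section{Big Cliques in Squares of $k$-Degenerate Graphs}\label{sec4}

In this section we prove Theorem~\ref{lower}. All asymptotic notation now refers to $k\to\infty$, with absolute implied constants. Our goal is the following result; in Section~\ref{primes} we choose its parameters so that $\delta=o(1)$.

\begin{thm}\label{design}
Let $q$ be a prime power, and let $b$ be an integer with $\frac13k^{0.63}\le b\le2k^{0.63}$. If
$$\frac{q(k+b)}k=2k-\frac32+\delta$$
for some $\delta$ with $|\delta|\le2$, then $\rho_k\ge2k-\frac32-|\delta|-O(k^{-0.04})$.
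\end{thm}

\subsection{Proof of Theorem~\ref{design}}

We assume that $k$ is large. Let $r:=k+b$, and note that $q=2k-\Theta(b)$. We work in the affine plane of order $q$. Points and lines are affine unless we say otherwise, and $\overline\ell$ denotes the projective closure of a line $\ell$. Color $r$ of the $q+1$ directions \emph{red} and the other $B:=q+1-r$ directions \emph{blue}. Each line has the color of its direction.

Let $S$ be the set of pairs $(P,R)$, where $P$ is a point and $R$ is a set of $b$ red directions. We say that this element lies \emph{at} $P$ and \emph{skips} the directions in $R$. Let $M:=\binom rb$ and $N:=|S|=q^2M$. For each red line, we form a hub from the elements on that line that do not skip its direction. Every element lies in exactly $k$ hubs, and every hub has size $h:=qMk/r$. Thus
\begin{equation}\label{ratio}
N/h=qr/k=2k-\tfrac32+\delta.
\end{equation}

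Since $2b<r$, any two elements at the same point share a hub. Consider an ordered pair $(v,u)$ of elements at distinct points, and let $d$ be the direction of the line through these points. The pair is \emph{blue} if $d$ is blue. It is \emph{one-way} if $v$ skips $d$ and $u$ does not. It is \emph{double} if both $v$ and $u$ skip $d$. Two elements share no hub precisely when, in some order, they form a pair of one of these three types.

Each element is the first member of $n_1:=(q-1)MB$ blue pairs. It is the first member of $n_2:=(q-1)Mbk/r$ one-way pairs, and the second member of equally many. Let $n_3$ be the number of double pairs of which it is the first member. Each element shares a hub with exactly $kh(q-1)/q$ elements at other points. Since $k/q=\frac12+O(b/k)$, equation~\eqref{ratio} gives
\begin{equation}\label{need}
n_1+2n_2+n_3=N-M-kh+\frac{kh}q\le\bigl(k-1+\delta+O(b/k)\bigr)h.
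\end{equation}

So it suffices to cover these pairs with almost no waste. Spreading over lines handles the blue pairs and the double pairs. It cannot handle the one-way pairs, since any two elements on a red line that do not skip it already share a hub. For the one-way pairs we use a random connector. Let
$$j:=\lceil k^{0.3}\rceil,\qquad s:=\lceil3b/j\rceil,\qquad t:=k-js.$$
We form the connector $\K$ as follows.

\begin{enumerate}
\item[(1)] Choose a blue line $\ell$ uniformly at random.
\item[(2)] Choose $F_1,\ldots,F_j$ independently and uniformly from the $q^2$ points of the \emph{projective} plane that are not on $\overline\ell$.
\item[(3)] Choose $Z_1,\ldots,Z_j$ independently and uniformly from the subsets of $\ell$ of size $4b$. Then choose a uniformly random sequence $P_1,\ldots,P_t$ of distinct points of $\ell\setminus\bigcup_iZ_i$. This is possible because $4bj=o(k)$.
\item[(4)] For each $n\le t$, the $n$th \emph{resident} is $(P_n,R)$. Here $R$ is uniform among the sets of $b$ red directions that contain the direction of every red line among $P_nF_1,\ldots,P_nF_j$.
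\item[(5)] Fix $i\le j$. If $F_i$ is at infinity, or if fewer than $b$ of the lines from $F_i$ to $Z_i$ are red, then the $i$th \emph{guest} is absent. Otherwise, let $Y_i$ be the set of directions of these red lines. Let $X_i$ be the set of directions of the red lines $F_iF_n$ with $n>i$ and $F_n\ne F_i$. The $i$th guest is $(F_i,R)$, where $R$ is uniform among the sets of size $b$ with $X_i\subseteq R\subseteq X_i\cup Y_i$.
\item[(6)] Let $\K$ list each resident once, and each guest that is present $s$ times.
\end{enumerate}
The choices in (4) and (5) use independent randomness. Informally, each resident skips its red lines to the guests, and each guest skips its red lines to later guests. The sets $Z_i$ steer the remaining skips of each guest away from the residents.

We record three facts for repeated use.
\begin{enumerate}
\item[(F1)] If $P$ and $P'$ are distinct points of a line $L$, then $F\mapsto(PF,P'F)$ is a bijection from the projective points not on $\overline L$ to the pairs consisting of a line through $P$ and a line through $P'$, both different from $L$.
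\item[(F2)] Given $\ell$, the sequence $P_1,\ldots,P_t$ is uniform among the sequences of distinct points of $\ell$, and it is independent of $F_1,\ldots,F_j$. This holds because step (3) is symmetric in the points of $\ell$.
\item[(F3)] If at least half of the members of a set are red, then a uniformly random subset of size $4b$ has fewer than $b$ red members with probability at most $e^{-b/2}$. This is Hoeffding's inequality~\cite{Hoeffding}.
\end{enumerate}
Note also that, for a point $F\notin\ell$, the lines from $F$ to the points of $\ell$ take each direction other than that of $\ell$ exactly once.

\begin{clm}\label{single}
Each resident, and each guest, equals any given element with probability at most $1/N$.
\end{clm}
\begin{clmproof}
Each of $P_n$ and $F_i$ equals any given point with probability at most $1/q^2$. Condition on $\ell$ and on this point. For a resident, the directions of $P_nF_1,\ldots,P_nF_j$ are independent and uniform among the directions other than that of $\ell$. For a guest, each line through $F_i$ contains exactly $q-1$ other projective points that are not on $\overline\ell$, and the directions from $F_i$ to $Z_i$ form a uniform subset of the directions other than that of $\ell$. In both cases, the distribution of $R$ is invariant under all permutations of the red directions. So each of its $M$ values has probability at most $1/M$.
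\end{clmproof}

\begin{clm}\label{resres}
An ordered pair of distinct residents equals each blue pair with probability exactly $1/(Nn_1)$.
\end{clm}
\begin{clmproof}
By (1) and (F2), the points $P,P'$ of the two residents are uniform among the ordered pairs of distinct points that span a blue line. By (F1), the $2j$ lines $PF_i$ and $P'F_i$ are independent, and each is uniform among the lines through its point other than $\ell$. So the two skipped sets are independent and uniform.
\end{clmproof}

Let $\theta:=B/(q+1)$, so $\theta=\frac12+o(1)$. Define
$$\pi_1:=\frac\theta{Nn_1}=\frac{q^2}{q^2-1}\cdot\frac1{N^2},\qquad
\pi_2:=\frac{1-\theta}{Nn_2}=\frac{q^2}{q^2-1}\cdot\frac{r^2}{bkN^2}.$$
We call a random ordered pair \emph{$\varepsilon$-fair} if it equals each blue pair with probability at least $(1-\varepsilon)\pi_1$, and each one-way pair with probability at least $(1-\varepsilon)\pi_2$. These lower bounds sum to $1-\varepsilon$, so an $\varepsilon$-fair pair is almost never wasted.

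\begin{clm}\label{resguest}
The pair formed by a resident and a guest, in this order, is $\varepsilon_1$-fair, where $\varepsilon_1=O(j/k)$.
\end{clm}
\begin{clmproof}
Consider the $n$th resident and the $i$th guest. Fix a blue or one-way pair $((P,R),(F,R'))$. Let $L:=PF$, and let $d$ be the direction of $L$. Let $\mathcal E$ be the event that $P_n=P$, that $\ell\ne L$, that $F_i=F$, and that no $F_{i'}$ with $i'\ne i$ lies on $\overline L$. Then
$$\Pr(\mathcal E)\ge\frac1{q^2}\Bigl(1-\frac1B\Bigr)\frac1{q^2}\Bigl(1-\frac1q\Bigr)^{j-1}=\frac{1-O(j/k)}{q^4}.$$

Condition on $\mathcal E$ and on $\ell$. For $i'\ne i$, the point $F_{i'}$ is uniform among the projective points on neither $\overline\ell$ nor $\overline L$. By (F1), the lines $PF_{i'}$ and $FF_{i'}$ are independent. The first is uniform among the lines through $P$ other than $\ell$ and $L$, and the second is uniform among the lines through $F$ other than $L$. By the symmetry of step (3), the set $Z_i$ is a uniform subset of $\ell\setminus\{P\}$ of size $4b$, and it is independent of all these lines. Hence the resident and the guest are independent, and their distributions are invariant under the permutations of the red directions other than $d$. By (F3), the guest is absent with probability at most $e^{-b/2}$.

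If $d$ is blue, then both skipped sets are uniform. So they equal $R$ and $R'$ with probability at least $(1-e^{-b/2})/M^2$. If $d$ is red, then the resident skips $d$. The guest does not, since $d\notin X_i\cup Y_i$. Now the probability is at least
$$\frac{1-e^{-b/2}}{\binom{r-1}{b-1}\binom{r-1}b}=(1-e^{-b/2})\frac{r^2}{bkM^2}.$$
Multiplying by $\Pr(\mathcal E)$ proves the claim.
\end{clmproof}

\begin{clm}\label{guestguest}
For $i<i'$, the pair formed by the $i$th guest and the $i'$th guest is $\varepsilon_2$-fair, where $\varepsilon_2=O(j/b+b/k)$.
\end{clm}
\begin{clmproof}
Fix a blue or one-way pair $(v,u)$, say $v=(F,R)$ and $u=(F',R')$. Let $L:=FF'$, and let $d$ be the direction of $L$. The event that $F_i=F$ and $F_{i'}=F'$ has probability at least $(1-2/q)/q^4$. Condition on this event and on $\ell$, so $F,F'\notin\ell$. Let $\mathcal A$ be the event that the two guests are $v$ and $u$.

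We compare with an \emph{ideal} experiment. In it, each $F_n$ with $n\notin\{i,i'\}$ is chosen uniformly from the $q^2$ projective points not on $\overline L$, rather than from those not on $\overline\ell$. The two guests are then formed as in (3) and (5). By (F1), in the ideal experiment all of the lines $FF_n$ and $F'F_n$ are independent and uniform among the lines through their points other than $L$. The sets $Z_i$ and $Z_{i'}$ are independent of these lines and of each other. So the two guests are independent, and their distributions are invariant under the permutations of the red directions other than $d$. Each is absent with probability at most $e^{-b/2}$.

If $d$ is blue, then $\Pr_{\rm ideal}(\mathcal A)\ge(1-2e^{-b/2})/M^2$. Suppose that $d$ is red. The $i$th guest skips $d$ whenever it is present. The $i'$th guest can skip $d$ only if $Z_{i'}$ contains the point where $L$ meets $\ell$, and this has probability $4b/q$. Therefore
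$$\Pr\nolimits_{\rm ideal}(\mathcal A)\ge\frac{1-O(b/k)}{\binom{r-1}{b-1}\binom{r-1}b}=(1-O(b/k))\frac{r^2}{bkM^2}.$$

It remains to pass to the real experiment. Each choice of the points $F_n$ that avoids both $\overline\ell$ and $\overline L$ has the same probability in the two experiments. So
$$\Pr\nolimits_{\rm real}(\mathcal A)\ge\Pr\nolimits_{\rm ideal}(\mathcal A)\Bigl(1-\sum_{n\notin\{i,i'\}}\Pr\nolimits_{\rm ideal}(F_n\in\overline\ell\mid\mathcal A)\Bigr).$$
In the ideal experiment, the lines $FF_n$ and $F'F_n$ remain independent after we condition on $\mathcal A$. Given $FF_n$, only one choice of $F'F_n$ puts $F_n$ on $\overline\ell$. If $n<i'$, then $F'F_n$ is still uniform among $q$ lines. If $n>i'$, then its direction is blue or lies in $R'$. By symmetry, the $b$ directions in $R'$ are equally likely, and so are the blue directions other than $d$, of which there are more than $b$. Thus in every case each direction has conditional probability at most $1/b$. So the sum above is at most $j/b$, which proves the claim.
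\end{clmproof}

Now we add up these contributions. Each guest occupies $s$ positions of $\K$, so let
$$W:=(1-\varepsilon_1)\,tjs+(1-\varepsilon_2)\binom j2s^2.$$
By Claims~\ref{resres}--\ref{guestguest}, the expectation $\E[\K(u)\K(v)]$ is at least $x_1$ for every blue pair and at least $x_2$ for every one-way pair, where
$$x_1:=\frac{t(t-1)+2\theta W}{Nn_1},\qquad x_2:=\frac{(1-\theta)W}{Nn_2}.$$

\begin{clm}\label{count}
We have $x_1<x_2$ and $x_1n_1+2x_2n_2=\bigl(1-O(k^{-1.04})\bigr)k(k-1)/N$.
\end{clm}
\begin{clmproof}
Since $js=(3+o(1))b$, we have $t=(1+o(1))k$ and $W=(3+o(1))bk$. Also $n_1/n_2=(1+o(1))k/b$. Hence $x_1/x_2=\frac23+o(1)$.

Next, $N(x_1n_1+2x_2n_2)=t(t-1)+2W$. Since $k=t+js$, we have
\begin{align*}
k(k-1)-t(t-1)-2W&=2\varepsilon_1tjs+\varepsilon_2j(j-1)s^2+js(s-1)\\
&=O\bigl(bj+b^3/k+b^2/j\bigr).
\end{align*}
The three terms have orders $k^{0.93}$, $k^{0.89}$, and $k^{0.96}$. The claim follows.
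\end{clmproof}

We can now define the weights of our scheme. They are the sum of three parts.
\begin{enumerate}
\item[(a)] Give each connector $K$ the weight $\Pr(\K=K)/x_2$.
\item[(b)] For each blue line, spread $1-x_1/x_2$ over the elements on that line, grouped by their points.
\item[(c)] For each red line, spread 1 over the elements on that line that skip its direction, grouped by their points.
\end{enumerate}
One-way pairs get coverage at least 1 from (a), blue pairs from (a) and (b) together, and double pairs from (c). So we have a $k$-scheme.

By Claims~\ref{single} and~\ref{count}, part (a) contributes to each load at most
$$\frac k{Nx_2}=\bigl(1+O(k^{-1.04})\bigr)\frac{(x_1/x_2)n_1+2n_2}{k-1}.$$
Parts (b) and (c) contribute $(1-x_1/x_2)n_1/(k-1)$ and $n_3/(k-1)$. By~\eqref{need}, every load is at most
$$\bigl(1+O(k^{-1.04})\bigr)\frac{n_1+2n_2+n_3}{k-1}\le\Bigl(1+\frac\delta k+O(k^{-1.04})\Bigr)h.$$
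So the cost is at most $\bigl(1+\max\{\delta,0\}/k+O(k^{-1.04})\bigr)h$. By~\eqref{ratio}, the ratio of the scheme is at least
$$2k-\tfrac32+\delta-2\max\{\delta,0\}-O(k^{-0.04})=2k-\tfrac32-|\delta|-O(k^{-0.04}).$$
This proves Theorem~\ref{design}.\qed

\subsection{Choosing the Order of the Plane}\label{primes}

Let $H:=\lfloor k^{0.63}\rfloor$, and let $I$ be the interval $(2k-2H,\,2k-H]$. For a prime power $q\in I$, write $q=2k-g$. Since $g^3=o(k^2)$, we have
\begin{equation}\label{expand}
\frac{k(2k-\frac32)}q=k-\frac34+\frac g2+\frac{g^2}{4k}+o(1).
\end{equation}
Choose $b$ so that $k+b$ is an integer nearest to~\eqref{expand}. Then $b=(\frac12+o(1))g$, so $q$ and $b$ satisfy the hypotheses of Theorem~\ref{design}. Moreover, $|\delta|$ is at most twice the distance from~\eqref{expand} to the nearest integer.

Thus any prime in $I$ already gives $\rho_k\ge2k-\frac52-o(1)$, and such a prime exists for large $k$ by Huxley's theorem on prime gaps~\cite{Huxley}. To get $\delta=o(1)$, we need an odd prime power $q\in I$ for which $g^2/(4k)$ is close to $\frac14$ modulo 1. We use the following special case of a result of Matom\"aki, Shao, Tao, and Ter\"av\"ainen. Here $\Lambda$ is the von Mangoldt function and $e(x):=e^{2\pi ix}$.

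\begin{thmC}[{\cite[Theorem~1.1]{MSTT}}]
Fix $\varepsilon>0$, and let $X^{5/8+\varepsilon}\le H\le X^{1-\varepsilon}$. Let $\Pi$ be the product of the primes less than $\exp((\log X)^{1/10})$. Let $\Lambda^\sharp(n):=\Pi/\phi(\Pi)$ if $\gcd(n,\Pi)=1$, and let $\Lambda^\sharp(n):=0$ otherwise. As $X\to\infty$, uniformly over all real polynomials $f$ of degree at most 2,
$$\sum_{X<n\le X+H}\bigl(\Lambda(n)-\Lambda^\sharp(n)\bigr)e(f(n))=o(H).$$
\end{thmC}

\begin{lem}\label{prime}
Fix $\varepsilon>0$. For every sufficiently large $k$, there is an odd prime power $q\in I$ such that $(2k-q)^2/(4k)$ is within $\varepsilon$ of $\frac14$ modulo 1.
\end{lem}

\begin{proof}
Let $f(n):=(2k-n)^2/(4k)$, and fix an integer $\nu$. Since $0.63>\frac58$, Theorem~C applies to $I$. Split $I$ into intervals $I'$ of length $\Theta(k^{0.1})$. By the fundamental lemma of sieve theory (see~\cite[Chapter~6]{FI}), we have $\sum_{n\in I'}\Lambda^\sharp(n)=(1+o(1))|I'|$, uniformly in $I'$. On each $I'$, the function $f$ varies by only $O(k^{0.1}H/k)=o(1)$. Therefore
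$$\sum_{n\in I}\Lambda(n)e(\nu f(n))=\int_H^{2H}e\Bigl(\frac{\nu g^2}{4k}\Bigr)\,dg+o(H).$$
The integral equals $H$ when $\nu=0$. When $\nu\ne0$, integration by parts shows that it is $O(k/H)=o(H)$. By Weyl's criterion, the values $f(n)$ with $n\in I$, weighted by $\Lambda(n)$, become equidistributed modulo 1 as $k\to\infty$. Finally, $\Lambda$ is supported on prime powers, and $I$ contains at most one power of 2.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{lower} and~\ref{main}]
By Lemma~\ref{prime}, we can choose an odd prime power $q\in I$ with $g^2/(4k)\equiv\frac14+o(1)\pmod1$. Since $g$ is odd, the quantity in~\eqref{expand} is within $o(1)$ of an integer. So $\delta=o(1)$, and Theorem~\ref{design} gives $\rho_k\ge2k-\frac32-o(1)$. Now Theorem~\ref{lower} follows from Lemma~\ref{rounding}. Together with Theorem~\ref{upper}, this gives
$$2k-\tfrac32-o(1)\le\alpha_k\le\beta_k\le\gamma_k\le2k-\tfrac32+C/k,$$
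which is Theorem~\ref{main}.
\end{proof}

\section{Open Questions}

We have shown that $\alpha_k=\beta_k$ for every $k\ge2$ and that $\gamma_k-\alpha_k\to0$. The first statement is exact, and perhaps the second can be made exact as well.

\begin{ques}
Is $\gamma_k=\alpha_k$ for all sufficiently large $k$?
\end{ques}

Our upper bound exceeds $2k-\frac32$ by $O(1/k)$. Our lower bound is less precise, for two reasons: the random connector wastes some pairs, and we have limited control of $\delta$.

\begin{ques}
Is $\alpha_k=2k-\frac32+O(1/k)$?
\end{ques}

Finally, when $k=2$ and $\mad(G)<4$, the error term in Theorem~\ref{equal} can be replaced by a constant~\cite{CY}. In our proof, the term $O(\sqrt D)$ comes from the vertices of the clique that have large degree in $R$.

\begin{ques}
For each $k\ge3$, is there a constant $c_k$ such that $\omega(G^2)\le\alpha_k\Delta(G)+c_k$ whenever $\mad(G)<2k$?
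\end{ques}

\end{document}
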